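\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\cten}{\mathbin{\square}}
\newcommand{\PMod}{\mathsf{PMod}}
\newcommand{\TPMod}{\mathsf{TPMod}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\TB}{\mathsf{TB}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bS}{\bar S}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

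\begin{document}

\title{A Hopf comonadicity theorem for partial comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra with bijective antipode. We prove that partial $H$-comodules are the discrete coalgebras of a Hopf comonad on a monoidal category of topological bicomodules. The discrete objects have a monoidal unit of their own exactly when $H$ is regular. With a different tensor product, the category of all partial comodules is always biclosed monoidal.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Partial representations of a finite group are the modules over a groupoid algebra \cite{DEP}. More generally, the partial modules over a Hopf algebra $H$ with bijective antipode are the modules over a Hopf algebroid $H_{par}$ with base $A_{par}$ \cite{ABV}. They therefore form a closed monoidal category.

For partial comodules, introduced in \cite{coreps}, much less is known. A partial comodule is \emph{regular} if it is a sum of finite dimensional ones, and $H$ is regular if all its partial comodules are. The regular partial comodules are the comodules over a Hopf coalgebroid \cite{coreps}, but already Sweedler's Hopf algebra is not regular. The main result on the whole category $\PMod^H$ is due to Batista, Hautekiet and Vercruysse \cite{BHV}: it is the Eilenberg--Moore category of a comonad $\CC$ on $\Vect_k$. In their conclusions they ask for a monoidal base category on which $\CC$ lifts to a \emph{Hopf} comonad, with the aim of making $\PMod^H$ closed monoidal. They single out the monoidal unit as the obstacle. Later work has treated simple partial comodules \cite{BHSV} and the tensor product of a partial comodule with a global one \cite{biact}. To our knowledge the question itself has remained open. We answer it here.

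In Section~\ref{se:base} we construct the base. For every Hopf algebra, partial comodules are comonadic over a category of \emph{left copar spaces}, and the comonad is a direct summand of $-\ot H$ (Proposition~\ref{pr:L}). If the antipode is bijective, there is a two-sided version of the base.

Section~\ref{se:hopf} contains the main result, Theorem~\ref{th:main}. The two-sided base is monoidal under a cotensor product, its unit is a topological coalgebra $\hat C$, and the comonad is a Hopf comonad whose discrete coalgebras are exactly the partial comodules. There is no finiteness or regularity assumption. Bijectivity of the antipode is already needed for the Hopf property on global comodules. The use of Takeuchi's topological coalgebras \cite{Tak} was suggested in \cite{BHV}. Our relations are those of $A_{par}$ in \cite{ABV}, and the cotensor product is modelled on the regular case in \cite{coreps}.

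In Section~\ref{se:discrete} we determine when the topology can be removed. We attach a finitely presented algebra $A_D$ to each finite dimensional subcoalgebra $D\subseteq H$ and obtain a closed formula for $\CC$. The cotensor product has a unit among discrete objects if and only if all $A_D$ are finite dimensional, if and only if $H$ is regular (Theorem~\ref{th:unit}). The discrete base is moreover closed if and only if these algebras are also semisimple (Corollary~\ref{co:closedbase}).

Closedness thus requires a separate construction. In Section~\ref{se:closed} we show that $\PMod^H$ is biclosed monoidal, with unit $k$, for every $H$ with bijective antipode (Theorem~\ref{th:closed}). The new product extends the actions of global comodules from \cite{biact}. Neither known product can take its place: the cotensor product need not be closed, while the product of \cite{ABV} need not give a Hopf comonad and need not extend to a biclosed monoidal structure when $H$ is infinite dimensional (Proposition~\ref{pr:nogo}).

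\subsection*{Notational conventions}
Throughout, $H$ is a Hopf algebra over a field $k$, with the discrete topology. A \emph{space} is a complete Hausdorff linearly topologized vector space, and maps between spaces are linear and continuous. We use the following facts (\cite{Tak}, see also \cite[\S3.1]{BHV}). Spaces form a symmetric monoidal category under the completed tensor product $\hot$. This product preserves products and kernels in each variable, and equals $\ot$ on discrete spaces.

Put $K=H^*$, with elements $f,g,h$, unit $1$, and $\epsilon(f)=f(1_H)$. An element of $X\hot H^{\ot n}$ is determined by the multilinear map $K^n\to X$ that it induces. We call these maps \emph{admissible}. For admissible $F$, the expressions
\[F(fg),\quad F(1),\quad F(Sf),\quad F(f_1,f_2),\quad \epsilon(f)F\]
denote the admissible maps obtained by applying, respectively, the comultiplication, counit, antipode, multiplication and unit of $H$ in the relevant tensor factors. Although $K$ need not be a coalgebra, the axioms of $H$ say that all rules of Sweedler notation hold for such expressions. These substitutions preserve identities between admissible maps.

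A \emph{family} on $X$ is a map $a:X\to X\hot H$, and we put $a_f=(\id\hot f)a$. Applying a family to an admissible map gives an admissible map with one more variable. If a kernel $Z\subseteq X$ is stable under all $a_f$, then $a$ restricts to a family on $Z$. When $S$ is bijective, we write $\bS=S^{-1}$.

\section{The base category}\label{se:base}

In this section we extract the base structures from a partial coaction, and show that the coaction is a coalgebra structure over them. The identities \eqref{eq:1}--\eqref{eq:5} are the comodule versions of the basic identities in $H_{par}$ from \cite{ABV}. We prove them, since we need them for topological spaces.

\subsection{Left copar spaces}
In this subsection the antipode is arbitrary.

\begin{definition}
A \emph{topological partial comodule} is a space $M$ with a family $f\mapsto[f]$ such that
\begin{enumerate}[(P1)]
\item $[1]=\id$;
\item $[f][g_1][Sg_2]=[fg_1][Sg_2]$;
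\item $[f_1][Sf_2][g]=[f_1][S(f_2)g]$.
\end{enumerate}
A \emph{left copar space} is a space $X$ with a family $a$ such that
\begin{equation}\label{eq:A}\tag{A}
a_1=\id,\qquad a_{f_1}a_{f_2}=a_f,\qquad a_{f_1}a_{f_2g}=a_{f_1g}a_{f_2}.
\end{equation}
In both cases the morphisms are the maps commuting with the family. We denote the two categories by $\TPMod^H$ and $\TL$.
\end{definition}

Conditions (P1)--(P3) are the axioms (PCM1)--(PCM3) of \cite{BHV}. Hence $\PMod^H$ is the full subcategory of discrete objects in $\TPMod^H$.

\begin{lemma}\label{le:char}
A family with $[1]=\id$ is a partial coaction if and only if there is a family $a$ with
\begin{align}
[f][g]&=a_{f_1}[f_2g],\label{eq:1}\\
[f]a_g&=a_{f_1g}[f_2].\label{eq:2}
\end{align}
Identity \eqref{eq:1} forces $a_f=[f_1][Sf_2]$. For a partial coaction, this family satisfies \eqref{eq:A}.
\end{lemma}

\begin{proof}
If (P3) holds and $a_f=[f_1][Sf_2]$, then $a_{f_1}[f_2g]=[f_1][S(f_2)f_3g]=[f][g]$. Conversely, \eqref{eq:1} gives $[f_1][S(f_2)g]=a_f[g]$. Taking $g=1$ yields the formula for $a$, and (P3) follows. Also \eqref{eq:1} gives $[fg_1][Sg_2]=a_{f_1g}[f_2]$, so that (P2) is equivalent to \eqref{eq:2}.

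Clearly $a_1=\id$. Since $[f]=a_{f_1}[f_2]$, we have $a_f=a_{f_1}[f_2][Sf_3]=a_{f_1}a_{f_2}$. Expanding $[f][g][h]$ in two ways by \eqref{eq:1} and \eqref{eq:2} gives
\[a_{f_1}a_{f_2g_1}[f_3g_2h]=a_{f_1g_1}a_{f_2}[f_3g_2h].\]
Substituting $(f_1,g_1,S(f_2g_2))$ for $(f,g,h)$ gives the last identity in \eqref{eq:A}.
\end{proof}

For $X\in\TL$ define
\[L(X)=\{\phi\in X\hot H\mid \phi(f)=a_{f_1}\phi(f_2)\}.\]
This is the image of an idempotent on $X\hot H$, as for the corings in \cite{CJ}. We put
\[([g]\phi)(f)=a_{f_1}\phi(f_2g),\qquad (a_g\phi)(f)=a_{f_1g}\phi(f_2),\qquad \ev(\phi)=\phi(1).\]

\begin{proposition}\label{pr:L}
For every Hopf algebra $H$, the functor $L$ is right adjoint to the forgetful functor $\TPMod^H\to\TL$, and the comparison functor to the Eilenberg--Moore category is an isomorphism. The same holds for the subcategories of discrete objects.
\end{proposition}

\begin{proof}
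By \eqref{eq:A}, both families preserve $L(X)$. Moreover $[1]\phi=\phi$, and
\begin{align*}
([g][h]\phi)(f)&=a_{f_1}a_{f_2g_1}\phi(f_3g_2h)=a_{f_1g_1}a_{f_2}\phi(f_3g_2h)=(a_{g_1}[g_2h]\phi)(f),\\
([g]a_h\phi)(f)&=a_{f_1}a_{f_2g_1h}\phi(f_3g_2)=a_{f_1g_1h}a_{f_2}\phi(f_3g_2)=(a_{g_1h}[g_2]\phi)(f).
\end{align*}
By Lemma~\ref{le:char}, $L(X)$ is a partial comodule with the stated copar structure. The map $\ev$ is a morphism in $\TL$.

Let $M\in\TPMod^H$ and let $p:M\to X$ be a morphism in $\TL$. By \eqref{eq:1}, the formula $\tilde p(m)(f)=p([f]m)$ defines a morphism of partial comodules $M\to L(X)$ with $\ev\circ\tilde p=p$. It is the only one, because $\phi(g)=\ev([g]\phi)$. This proves the adjunction.

Write a map $\delta:X\to X\hot H$ as $\delta(x)(f)=[f]x$. The counit axiom for $\delta$ reads $[1]=\id$. Compatibility with $a$ is \eqref{eq:2}. Coassociativity, $\delta([g]x)=[g]\delta(x)$, is \eqref{eq:1}, whose case $g=1$ says that $\delta$ lands in $L(X)$. So Lemma~\ref{le:char} identifies coalgebras with partial comodules, and the morphisms agree. Finally, $L$ preserves discrete objects.
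\end{proof}

\subsection{Two-sided copar spaces}
\emph{From now on the antipode is bijective.} The next statement is Saracco's lemma from \cite{coreps}.

\begin{lemma}
A topological partial $H$-comodule is also a topological partial $H^{op}$-comodule.
\end{lemma}

\begin{proof}
By (P2) we have $[fSg_1]a_{g_2}=[f][Sg]$. Together with \eqref{eq:1}, this gives
\begin{align*}
[f][Sg_1][g_2]&=[fSg_1]a_{g_2}[g_3]=[fSg_1][g_2],\\
[Sf_1][f_2][g]&=[Sf_1]a_{f_2}[f_3g]=[Sf_1][f_2g].
\end{align*}
Replace $g$ by $\bS g$ in the first line and $f$ by $\bS f$ in the second.
\end{proof}

Applying a statement to $H^{op}$ gives its \emph{mirror}. This reverses Sweedler indices and exchanges $S$ with $\bS$. For tensor products of comodules we also reverse the order of the factors. The mirror of $a$ is $b_f=[f_2][\bS f_1]$. It is a \emph{right copar structure}, meaning that
\[b_1=\id,\qquad b_{f_2}b_{f_1}=b_f,\qquad b_{f_2}b_{f_1g}=b_{f_2g}b_{f_1}.\]
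On every topological partial comodule we have
\begin{align}
[f][g]&=b_{f_2}[f_1g], & [f]b_g&=b_{f_2g}[f_1],\label{eq:3}\\
[g][f]&=[gf_2]a_{\bS f_1}, & a_g[f]&=[f_2]a_{\bS(f_1)g},\label{eq:4}\\
[g][f]&=[gf_1]b_{Sf_2}, & b_g[f]&=[f_1]b_{S(f_2)g}.\label{eq:5}
\end{align}
Indeed, \eqref{eq:3} mirrors \eqref{eq:1} and \eqref{eq:2}. To get \eqref{eq:4}, apply \eqref{eq:2} to the right-hand sides. Its mirror is \eqref{eq:5}. The two copar structures commute, since by \eqref{eq:3}
\[a_fb_g=[f_1]b_{S(f_2)g}[Sf_3]=b_{f_2S(f_3)g}[f_1][Sf_4]=b_ga_f.\]

\begin{definition}
Let $\TB$ be the category of spaces with a left copar structure $a$ and a right copar structure $b$ such that $a_fb_g=b_ga_f$. Let $\B$ be its full subcategory of discrete objects, and $U:\TPMod^H\to\TB$ the forgetful functor. For $X\in\TB$ put
\[R(X)=\{\phi\in L(X)\mid a_{f_1}\phi(f_2g)=b_{f_2}\phi(f_1g)\}.\]
\end{definition}

\begin{proposition}\label{pr:R}
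The functor $R$ is right adjoint to $U$. The Eilenberg--Moore category of $\HH=UR$ is isomorphic to $\TPMod^H$. The comonad $\HH$ restricts to $\B$, where its Eilenberg--Moore category is isomorphic to $\PMod^H$.
\end{proposition}

\begin{proof}
For $\phi\in R(X)$ and $\psi=[h]\phi$ we compute
\[a_{f_1}\psi(f_2g)=a_{f_1g_1}a_{f_2}\phi(f_3g_2h)=a_{f_1g_1}b_{f_3}\phi(f_2g_2h)=b_{f_2}\psi(f_1g).\]
So $R(X)$ is a subcomodule of $L(X)$. Both $R(X)$ and its coaction are unchanged by mirroring. Its right copar structure is therefore
\begin{equation}\label{eq:bR}
(b_g\phi)(f)=b_{f_2g}\phi(f_1),
\end{equation}
and $\ev$ is a morphism in $\TB$. If $p:UM\to X$ is a morphism in $\TB$, then $\tilde p$ lands in $R(X)$ by \eqref{eq:1} and \eqref{eq:3}. This gives the adjunction.

By Proposition~\ref{pr:L}, an $\HH$-coalgebra structure on $X$ is a partial coaction with left copar structure $a$. As it lands in $R(X)$, it satisfies $[f][g]=b_{f_2}[f_1g]$. By the mirror of Lemma~\ref{le:char}, its right copar structure is $b$. This inverts the comparison functor. Finally, $R(X)\subseteq X\ot H$ is discrete when $X$ is.
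\end{proof}

\section{The Hopf comonad}\label{se:hopf}

We now make $\TB$ monoidal, lift this structure to partial comodules, and invert the fusion operators.

\subsection{The cotensor product and its unit}
For $X,Y\in\TB$ define
\[X\cten Y=\{t\in X\hot Y\mid (b_{Sf}\ot\id)t=(\id\ot a_{\bS f})t\ \text{ for all }f\}.\]
This is a kernel, and it is an object of $\TB$ under $a\ot\id$ and $\id\ot b$. The definition is its own mirror.

A \emph{word} is a finite sequence $w=(g^1|\cdots|g^n)$ in $K$, and $\varnothing$ is the empty word. We view elements of $\prod_{n\ge0}X\hot H^{\ot n}$ as $X$-valued functions on words. Let $\hat C\subseteq\prod_{n\geq 0} H^{\ot n}$ consist of the functions that are invariant under the three \emph{moves}
\begin{equation}\label{eq:moves}
\begin{gathered}
(v|1|w)\equiv(v|w),\qquad (v|f_1|f_2|w)\equiv(v|f|w),\\
(v|f_1|f_2g|w)\equiv(v|f_1g|f_2|w).
\end{gathered}
\end{equation}
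Since $\hot$ preserves products and kernels, $\hat C\hot X$ is the space of $X$-valued invariant functions. The moves show that $\hat C$ is an object of $\TB$ under
\[(a_fc)(w)=c(w|f),\qquad (b_fc)(w)=c(\bS^2f|w).\]

\begin{proposition}\label{pr:base}
$(\TB,\cten,\hat C)$ is a monoidal category. Both unit constraints are given by $t\mapsto t(\varnothing)$.
\end{proposition}

\begin{proof}
Both bracketings of a triple product are the subspace of $X\hot Y\hot Z$ cut out by the two cotensor conditions. This gives the associator and the pentagon axiom.

An element $t\in\hat C\hot X$ lies in $\hat C\cten X$ if and only if $t(f|w)=a_ft(w)$, that is,
\[t(f^1|\cdots|f^n)=a_{f^1}\cdots a_{f^n}t(\varnothing).\]
By \eqref{eq:A}, this formula defines an invariant function for each value of $t(\varnothing)$, and it is continuous in that value. Likewise, $t\in X\cten\hat C$ if and only if $t(w|f)=b_{S^2f}t(w)$, that is,
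\[t(f^1|\cdots|f^n)=b_{S^2f^n}\cdots b_{S^2f^1}t(\varnothing).\]
So both evaluations are isomorphisms of spaces. The case $n=1$ shows that they are morphisms in $\TB$. Both sides of the triangle axiom evaluate the middle factor at $\varnothing$.
\end{proof}

\subsection{Lifting to partial comodules}
For $p\in K$ and $w=(g^1|\cdots|g^n)$ put
\[p\cdot w=(p_1|p_2g^1|\cdots|p_{n+1}g^n).\]

\begin{lemma}\label{le:words}
This operation respects the moves, $1\cdot w\equiv w$, and
\begin{gather*}
q\cdot(p\cdot w)=(q_1|(q_2p)\cdot w)\equiv((q_1p)\cdot w|q_2),\\
p\cdot(w|h)=(p_1\cdot w|p_2h),\qquad p\cdot(h|w)\equiv(p_1h|p_2\cdot w).
\end{gather*}
\end{lemma}

\begin{proof}
By the third move, the letter of $p\cdot w$ that contains no $g^i$ can be shifted to any position, with the Sweedler indices kept increasing. This gives the displayed formulas, and $1\cdot w\equiv w$ is the first move.

Acting by $p$ on the second or third move gives the same move, with $f$ multiplied on the left by a Sweedler component of $p$. In $p\cdot(v|1|w)$ there are two letters consisting of a component of $p$ alone. They can be made adjacent and then merged by the second move, which leaves $p\cdot(v|w)$.
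\end{proof}

\begin{proposition}\label{pr:lift}
For $M,N\in\TPMod^H$, give $M\cten N$ the family $[f_1]\ot[f_2]$. Give $\hat C$ the family $([f]c)(w)=c(\bS f\cdot w)$. Then $\TPMod^H$ is monoidal and $U$ is strict monoidal.
\end{proposition}

\begin{proof}
The space $M\cten N$ is the common kernel of the operators $\theta_g=b_{S^2g}\ot\id-\id\ot a_g$. By \eqref{eq:4} and \eqref{eq:5},
\[\theta_g\,([f_1]\ot[f_2])=([f_1]\ot[f_3])\,\theta_{\bS(f_2)g},\]
so it is stable. On $M\cten N$ the same identities give
\begin{align*}
[f_1][g_1]\ot[f_2][g_2]&=[f_1][g_1]\ot[f_2g_3]a_{\bS g_2}=[f_1][g_1]b_{Sg_2}\ot[f_2g_3]\\
&=[f_1][g_1]\ot[f_2g_2]=a_{f_1}[f_2g_1]\ot[f_3g_2].
\end{align*}
This is \eqref{eq:1} for $a\ot\id$, and \eqref{eq:2} is inherited from $M$. Hence $M\cten N$ is a partial comodule with left copar structure $a\ot\id$. By mirroring, its right copar structure is $\id\ot b$.

The family on $\hat C$ is well defined and satisfies $[1]=\id$ by Lemma~\ref{le:words}. Put $p=\bS f$ and $q=\bS g$. Then $([f][g]c)(w)=c(q\cdot(p\cdot w))$, while
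\begin{align*}
(a_{f_1}[f_2g]c)(w)&=c\bigl((q_1\bS f_3)\cdot w\,|\,q_2\bS(f_2)f_1\bigr)=c\bigl((q_1p)\cdot w\,|\,q_2\bigr),\\
(b_{f_2}[f_1g]c)(w)&=c\bigl(q_1\bS(f_2)\bS^2(f_3)\,|\,(q_2\bS f_1)\cdot w\bigr)=c\bigl(q_1\,|\,(q_2p)\cdot w\bigr).
\end{align*}
The three values agree by Lemma~\ref{le:words}. Furthermore,
\[(a_{f_1g}[f_2]c)(w)=c\bigl(\bS f_3\cdot w\,|\,\bS(f_2)f_1g\bigr)=c(p\cdot w|g)=([f]a_gc)(w).\]
By Lemma~\ref{le:char} and its mirror, $\hat C$ is a partial comodule with the given $a$ and $b$.

The associator clearly commutes with the coactions. For $t\in\hat C\cten M$ and $t'\in M\cten\hat C$, identities \eqref{eq:4} and \eqref{eq:5} with $g=1$ give
\begin{align*}
([f]t)(\varnothing)&=[f_2]a_{\bS f_1}t(\varnothing)=[f]\bigl(t(\varnothing)\bigr),\\
([f]t')(\varnothing)&=[f_1]b_{Sf_2}t'(\varnothing)=[f]\bigl(t'(\varnothing)\bigr).
\end{align*}
So the unit constraints do as well.
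\end{proof}

\subsection{The fusion operators}
Since $U$ is strict monoidal, $\HH=UR$ is a monoidal comonad. Recall from \cite{CLS}, or dually from \cite{BLV}, that it is a \emph{Hopf comonad} if its two fusion operators
\[\HH X\cten\HH Y\to\HH(X\cten\HH Y),\qquad \HH X\cten\HH Y\to\HH(\HH X\cten Y)\]
are invertible. The first one underlies the case $M=RY$ of the morphism
\[\Phi:RX\cten M\to R(X\cten UM)\]
adjoint to $\ev\cten\id$. The second one is its mirror.

\begin{theorem}\label{th:main}
Let $H$ be any Hopf algebra with bijective antipode. Then $\HH$ is a Hopf comonad on the monoidal category $(\TB,\cten,\hat C)$. Its Eilenberg--Moore category is the monoidal category $\TPMod^H$. The comonad preserves discrete objects, and its discrete coalgebras form the category $\PMod^H$.
\end{theorem}

\begin{proof}
By Propositions~\ref{pr:R} and~\ref{pr:lift} and mirroring, it suffices to invert $\Phi$ for all $X$ and $M$. Its source and target are spaces of admissible maps $K\to X\hot M$. In this proof $a,b$ act on $X$, whereas $a',b'$ and $[f]$ act on $M$. By \eqref{eq:bR}, the source consists of the maps $F$ with
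\[F(f)=a_{f_1}F(f_2),\quad a_{f_1}F(f_2g)=b_{f_2}F(f_1g),\quad a'_gF(f)=b_{f_2S^2g}F(f_1).\]
The target consists of the maps $G$ with
\[G(f)=a_{f_1}G(f_2),\quad a_{f_1}G(f_2g)=b'_{f_2}G(f_1g),\quad a'_gG(f)=b_{S^2g}G(f).\]
We have $(\Phi F)(f)=[f_2]F(f_1)$. Define a continuous map $\Psi$ by
\[(\Psi G)(f)=[\bS f_2]G(f_1).\]

Let $G$ lie in the target and put $F=\Psi G$. The first condition on $F$ follows from the first condition on $G$. For the second, the first identities of \eqref{eq:5} and \eqref{eq:4} give, respectively,
\begin{align*}
a_{f_1}F(f_2g)&=[\bS(g_2)\bS(f_3)]\,b'_{f_2}G(f_1g_1)=[\bS g_2][\bS f_2]G(f_1g_1),\\
b_{f_2}F(f_1g)&=[\bS(g_2)\bS(f_2)]\,a'_{\bS^2f_3}G(f_1g_1)=[\bS g_2][\bS f_2]G(f_1g_1).
\end{align*}
For the third, the second identity of \eqref{eq:4} gives
\[a'_gF(f)=[\bS f_2]a'_{\bS^2(f_3)g}G(f_1)=[\bS f_2]b_{f_3S^2g}G(f_1)=b_{f_2S^2g}F(f_1).\]
So $\Psi$ maps the target to the source. Finally, for any $F$ in the source and $G$ in the target,
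\begin{align*}
(\Psi\Phi F)(f)&=[\bS f_3][f_2]F(f_1)=a'_{\bS f_2}F(f_1)=b_{f_2Sf_3}F(f_1)=F(f),\\
(\Phi\Psi G)(f)&=[f_3][\bS f_2]G(f_1)=b'_{f_2}G(f_1)=G(f).\qedhere
\end{align*}
\end{proof}

\begin{remarks}
(i) The space $\hat C$ is a topological coalgebra with $\Delta(c)(v,w)=c(w|v)$. The inverses of the unit constraints are coactions, and they identify $\TB$ with the category of topological $\hat C$-bicomodules.

(ii) The hypothesis on the antipode is necessary. On vector spaces with the trivial structures $a_f=b_f=\epsilon(f)\id$, the product $\cten$ is $\ot$ and $\HH$ is $-\ot H$. The fusion operators of $-\ot H$ at $X=Y=k$ are, up to flips,
\[x\ot y\mapsto xy_{(2)}\ot y_{(1)},\qquad x\ot y\mapsto x_{(1)}\ot x_{(2)}y.\]
Both are invertible exactly when $H$ and $H^{op}$ have antipodes, that is, when $S$ is bijective.
\end{remarks}

\section{The discrete theory}\label{se:discrete}

All objects in this section are discrete. We describe them by ordinary algebras, and then decide when they form a monoidal category by themselves.

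\subsection{A formula for the comonad}
Let $D$ range over the finite dimensional subcoalgebras of $H$. These form a directed set with union $H$, and each $D^\perp$ is an ideal of $K$. Send a word $(f^1|\cdots|f^n)$ to the product of the restrictions $f^i|_D$ in the tensor algebra of $D^*$. Let $A_D$ be the quotient of this tensor algebra by the moves \eqref{eq:moves}.

The algebra $A_D$ is finitely presented, because an admissible map into a discrete space has its values in a finite dimensional subspace. A left $A_D$-module is the same as a discrete left copar space $X$ with $a(X)\subseteq X\ot D$. Right $A_D$-modules correspond to right copar structures in the same way. For any discrete left copar space put
\[X_D=\{x\in X\mid a(x)\in X\ot D\}.\]
Then $X$ is the directed union of the $X_D$.

\begin{lemma}\label{le:local}
Let $X$ be a discrete left copar space and $M\in\PMod^H$.
\begin{enumerate}[(i)]
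\item $X_D$ is stable under $a$, and $M_D$ is a partial subcomodule of $M$.
\item If $W\subseteq M$ is a finite dimensional $a$-stable subspace, then the span $[K]W$ is a finite dimensional partial subcomodule containing $W$.
\item $A_D$ is a partial comodule under $[f]w=f\cdot w$, and its left copar structure is left multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $x\in X_D$ if and only if $a_gx=0$ for all $g\in D^\perp$. By \eqref{eq:A},
\[a_{f_2}a_{f_3\bS(f_1)g}=a_{f_2\bS(f_1)g}a_{f_3}=a_ga_f.\]
Since $D^\perp$ is an ideal, the left-hand side kills $X_D$ when $g\in D^\perp$. The claim for $M_D$ follows in the same way from the second identity of \eqref{eq:4}.

(ii) The space $[K]W$ is finite dimensional because the coaction lands in $M\ot H$. It is stable by the first identity of \eqref{eq:4}.

(iii) The family is well defined by Lemma~\ref{le:words} and because $D^\perp$ is an ideal. That lemma also gives $[1]=\id$, \eqref{eq:1} and \eqref{eq:2}.
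\end{proof}

\begin{corollary}
The comonad of \cite{BHV} is given by
\[\CC(V)\cong\varinjlim_D\ L\bigl(\Hom_k(A_D,V)\bigr).\]
The base category $\B$ is itself comonadic over $\Vect_k$.
\end{corollary}

\begin{proof}
For $D\subseteq D'$ there is a surjection $A_{D'}\to A_D$. By Lemma~\ref{le:local}(i), a linear map $p:X\to V$ lifts uniquely to a morphism of left copar spaces $X\to\varinjlim\Hom_k(A_D,V)$, namely $x\mapsto(w\mapsto p(wx))$. Compose this adjunction with the one in Proposition~\ref{pr:L}. As a natural direct summand of $-\ot H$, the functor $L$ commutes with the direct limit.

By Lemma~\ref{le:local}(i) and its mirror, each object of $\B$ is a directed union of $A_D$-bimodules. So the exact faithful functor $\B\to\Vect_k$ has the right adjoint $V\mapsto\varinjlim\Hom_k(A_D\ot A_D^{op},V)$, and Beck's theorem applies.
\end{proof}

\subsection{The unit and regularity}

\begin{theorem}\label{th:unit}
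For a Hopf algebra $H$ with bijective antipode, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is regular;
\item every $A_D$ is finite dimensional;
\item $(\B,\cten)$ has a monoidal unit;
\item $(\PMod^H,\cten)$ has a monoidal unit.
\end{enumerate}
In this case $\HH$ is a Hopf comonad on the monoidal category $\B$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The element $1\in A_D$ lies in a finite dimensional partial subcomodule. This is a left ideal by Lemma~\ref{le:local}(iii), so it is all of $A_D$.

(ii)$\Rightarrow$(i). For $m\in M_D$, apply Lemma~\ref{le:local}(ii) to $W=A_Dm$.

(ii)$\Rightarrow$(iii),(iv). Identify $A_D^*$ with the functions in $\hat C$ that vanish on all words with a letter in $D^\perp$. This finite dimensional subspace is stable under all $[f]$. Hence $C=\bigcup_DA_D^*$, with the discrete topology, is an object of $\PMod^H$.

For $X\in\B$, the morphism $C\cten X\to\hat C\cten X\cong X$ is injective. It is surjective because, for $x\in X_D$, the function $w\mapsto wx$ lies in $A_D^*\ot X$. Similarly $X\cten C\cong X$: if $b(x)\in X\ot D$, then the function attached to $x$ in Proposition~\ref{pr:base} lies in $X\ot A_{S^2D}^*$. These isomorphisms satisfy the triangle axiom, and they are colinear when $X$ is a partial comodule. So $C$ is a unit in both categories. The fusion operators are invertible by Theorem~\ref{th:main}.

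(iii) or (iv)$\Rightarrow$(ii). Let $I$ be a unit in either category. For an object $X$, let $X^{fin}$ be the sum of its finite dimensional $a$-stable subspaces. This is a subobject: in $\B$ because $a$ and $b$ commute, and in $\PMod^H$ by Lemma~\ref{le:local}(ii).

Write $t\in I\cten X$ as a finite sum $\sum_j u_j\ot x_j$ with linearly independent $u_j$. The equality $\sum_j u_j\ot a_fx_j=\sum_j b_{S^2f}u_j\ot x_j$ shows that the $x_j$ span an $a$-stable subspace. Hence $I\cten X^{fin}=I\cten X$, and naturality of the unit constraint gives $X^{fin}=X$. Now take $X=A_D$.
\end{proof}

\begin{corollary}\label{co:closedbase}
$(\B,\cten)$ is a biclosed monoidal category if and only if every $A_D$ is finite dimensional and semisimple. In that case $(\PMod^H,\cten)$ is biclosed monoidal too.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:unit} we may assume that all $A_D$ are finite dimensional. Let $W$ be a finite dimensional left $A_D$-module. Give $W^*$ the trivial left structure, and let $b_{S^2f}$ be the transpose of $a_f$. Then $W^*\cten Y=\Hom_{A_D}(W,Y)$ for every $A_D$-module $Y$ with trivial right structure. If $\B$ is biclosed, this functor is right exact. So every such $W$ is projective, and $A_D$ is semisimple.

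Conversely, if all $A_D$ are semisimple, then exact sequences of discrete left copar spaces split, and likewise on the right. So $\cten$ is exact in each variable. It also preserves direct sums. Both $\B$ and $\PMod^H$ are Grothendieck categories: the former is generated by the bimodules $A_D\ot A_D$, and for the latter see \cite[\S1.2]{BHV}. The special adjoint functor theorem provides the right adjoints.
\end{proof}

\begin{example}
If $H$ is finite dimensional, then $A_H$ is the algebra $A_{par}$ of $H^*$. The category $\B$ consists of its bimodules, and $\hat C=A_H^*$. For Sweedler's Hopf algebra, $A_H\cong k\times k[z]$ by \cite[Example 4.13]{ABV}, so the cotensor product has no unit among discrete objects.
\end{example}

\section{Closed monoidal structures}\label{se:closed}

We now construct a closed product on $\PMod^H$ for every $H$ with bijective antipode. It is balanced only on the non-global parts of the two factors, which is what allows $k$ to be its unit.

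\subsection{\texorpdfstring{$\PMod^H$}{PMod} is biclosed monoidal}
For $M\in\PMod^H$ put
\[a^\circ_f=\epsilon(f)\id-a_f,\qquad b^\circ_f=\epsilon(f)\id-b_f,\qquad M^\circ=\textstyle\sum_f a_f^\circ M.\]
By \eqref{eq:A} and \eqref{eq:2},
\[a_{f_1}a^\circ_{f_2}=0,\qquad a^\circ_{f_1}a^\circ_{f_2}=a^\circ_f,\qquad [f]a^\circ_g=a^\circ_{f_1g}[f_2].\]
So $M^\circ$ is a partial subcomodule and $M^{\circ\circ}=M^\circ$. By Lemma~\ref{le:char}, a partial comodule is global if and only if $a^\circ=0$. Hence $M^\circ$ is the smallest subcomodule with global quotient. This description is its own mirror, so also $M^\circ=\sum_fb^\circ_fM$.

\begin{definition}
For $M,N\in\PMod^H$, let $M\odot N=(M\ot N)/J(M,N)$, where $J(M,N)$ is spanned by the elements
\[b_gm\ot n-m\ot a_gn\qquad(g\in K,\ m\in M^\circ,\ n\in N^\circ).\]
\end{definition}

\begin{lemma}\label{le:odot}
The family $[f_1]\ot[f_2]$ makes $M\odot N$ a partial comodule. Its right copar structure is induced by $b_{f_2}\ot[f_3][\bS f_1]$, and on the image of $M\ot N^\circ$ it is induced by $\id\ot b_f$. The subcomodule $(M\odot N)^\circ$ is the image of $M^\circ\ot N+M\ot N^\circ$.
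\end{lemma}

\begin{proof}
The subspace $J(M,N)$ is stable, because by \eqref{eq:2} and \eqref{eq:3}
\begin{equation}\label{eq:stable}
([f_1]\ot[f_2])(b_g\ot\id-\id\ot a_g)=(b_{f_2g}\ot\id-\id\ot a_{f_2g})([f_1]\ot[f_3]).
\end{equation}
Modulo $J(M,N)$ we have
\begin{align}
[f_1]m\ot a^\circ_{f_2}n&\equiv0\qquad(m\in M^\circ,\ n\in N),\label{eq:r1}\\
b^\circ_{f_1}m\ot[f_2]n&\equiv0\qquad(m\in M,\ n\in N^\circ).\label{eq:r2}
\end{align}
Indeed, the left-hand side of \eqref{eq:r1} equals $b_{f_2}[f_1]m\ot a^\circ_{f_3}n\equiv[f_1]m\ot a_{f_2}a^\circ_{f_3}n=0$, and \eqref{eq:r2} is its mirror.

Put $d(f,g)=[f][g]-[fg]=-b^\circ_{f_2}[f_1g]$. This operator maps $M$ into $M^\circ$. On $M\ot N$, the differences between the two sides of (P2) and of (P3) are, respectively,
\[d(f_1,g_1)[Sg_3]\ot[f_2]a_{g_2}\qquad\text{and}\qquad [f_1]\,d(Sf_3,g_1)\ot a_{f_2}[g_2].\]
Write $a=\epsilon-a^\circ$ in the second factor. The terms with $\epsilon$ vanish by (P2) and (P3) for $M$. The terms with $a^\circ$ take values in $J(M,N)$, by \eqref{eq:r2} and \eqref{eq:r1} respectively. So $M\odot N$ is a partial comodule.

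Its right copar structure is induced by
\[[f_3][\bS f_2]\ot[f_4][\bS f_1]=b_{f_2}\ot[f_3][\bS f_1].\]
By \eqref{eq:r2}, this is congruent to $\id\ot b_f$ on $M\ot N^\circ$. Since $N^{\circ\circ}=N^\circ$, the image of $M\ot N^\circ$ therefore lies in $(M\odot N)^\circ$. By mirroring, so does the image of $M^\circ\ot N$. The quotient by these two images is the global comodule $M/M^\circ\ot N/N^\circ$, which gives the opposite inclusion.
\end{proof}

\begin{theorem}\label{th:closed}
For every Hopf algebra $H$ with bijective antipode, $(\PMod^H,\odot,k)$ is a biclosed monoidal category. If $M$ or $N$ is global, then $M\odot N=M\ot N$.
\end{theorem}

\begin{proof}
The last statement holds because $M^\circ=0$ for global $M$. In particular, the trivial comodule $k$ is a unit.

For associativity, put $J_0=J(M,N)\ot P+M\ot J(N,P)$. By Lemma~\ref{le:odot}, $(M\odot N)\odot P$ is the quotient of $M\ot N\ot P$ by $J_0$ and the elements
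\[s(f,n)=b_{f_2}m\ot[f_3][\bS f_1]n\ot p-m\ot n\ot a_fp,\]
where $m\in M^\circ$, $n\in N$ and $p\in P^\circ$. For the same $m,n,p$ put
\[r(f,n)=b_{f_1}m\ot[f_2]n\ot p-m\ot[f_1]n\ot a_{f_2}p.\]
We compute modulo $J_0$. If $n\in N^\circ$, both terms of $r(f,n)$ are congruent to $m\ot[f]n\ot p$, so $r(f,n)\equiv0$. For any $n$,
\[r(f_2,[\bS f_1]n)-s(f,n)=m\ot b^\circ_{f_1}n\ot a_{f_2}p\equiv m\ot b_{f_2}b^\circ_{f_1}n\ot p=0.\]
These two facts give
\[s(f_2,[f_1]n)\equiv r(f_3,[\bS f_2][f_1]n)=r(f_2,a_{\bS f_1}n)\equiv r(f,n).\]
Hence the elements $s$ and the elements $r$ span the same subspace modulo $J_0$. Both $J_0$ and the span of the elements $r$ are unchanged by mirroring. So $M\odot(N\odot P)$ is the same quotient of $M\ot N\ot P$. The coherence axioms are inherited from $\Vect_k$.

Colimits in $\PMod^H$ are computed in $\Vect_k$ \cite[\S1.2]{BHV}. The functor $M\odot-$ clearly preserves direct sums. A surjection $N\to N'$ maps $N^\circ$ onto $(N')^\circ$, and hence $J(M,N)$ onto $J(M,N')$. So $M\odot-$ also preserves cokernels, and thus all colimits. The same holds for $-\odot M$. As $\PMod^H$ is a Grothendieck category, both functors have right adjoints.
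\end{proof}

\subsection{Example: Sweedler's Hopf algebra and its relatives}
For $X,Y\in\B$, let $X\ot_AY\in\B$ be the quotient of $X\ot Y$ by \emph{all} elements $b_gx\ot y-x\ot a_gy$, with the structures $a\ot\id$ and $\id\ot b$. For partial comodules, $M\ot_AN$ is a quotient comodule of $M\odot N$ by \eqref{eq:stable}. If $H$ is finite dimensional, this is the closed monoidal product of \cite{ABV} on partial $H^*$-modules.

Assume that $\operatorname{char}k\neq2$. Let $E_\infty$ be the Hopf algebra generated by $\tau,y_1,y_2,\dots$, with
\begin{gather*}
\tau^2=1,\qquad \tau y_i=-y_i\tau,\qquad y_iy_j=-y_jy_i,\\
\Delta(\tau)=\tau\ot\tau,\qquad\Delta(y_i)=1\ot y_i+y_i\ot\tau.
\end{gather*}
It is the union of the finite dimensional Hopf subalgebras $E_n=\langle\tau,y_1,\dots,y_n\rangle$, and $E_1$ is Sweedler's Hopf algebra. Following the irregular example of \cite{coreps}, put $e=(1+\tau)/2$ and $\xi_i=e+zy_i$, where $z$ is a central variable. Then $\xi_i^2=\xi_i$ and
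\[2\Delta(\xi_i)=1\ot(1+2zy_i)+(2\xi_i-1)\ot\tau.\]
Consequently
\[(\xi_i\ot1)\Delta(\xi_i)=\xi_i\ot\xi_i=\Delta(\xi_i)(\xi_i\ot1).\]
By Lemma~\ref{le:char} and its mirror, every $k[z]$-module becomes a partial comodule with
\[[f]=a_f=b_f=f(e)+zf(y_i).\]
Let $T_i$ be the comodule obtained from $k[z]/(z^2)$. Its quotient $T=T_i/zT_i$ does not depend on $i$.

\begin{proposition}\label{pr:nogo}
\begin{enumerate}[(i)]
\item For $H=E_1$, the functor $T\cten-$ has no right adjoint, even on regular partial comodules.
\item For $H=E_1$, the comonad $\HH$ is not a Hopf comonad on $(\B,\ot_A)$.
\item For $H=E_\infty$, there is no biclosed monoidal structure on $\PMod^H$ whose product is naturally isomorphic to $\ot_A$ on the full subcategory $\mathcal F=\bigcup_n\PMod^{E_n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On $k[z]$-modules, $T\cten-$ takes the kernel of $z$. It sends the epimorphism $T_1\to T$ to the zero map $zT_1\to T$.

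(ii) Write $y=y_1$ and $\xi=\xi_1$. Let $X=k[z]$, with $a_f=f(e)$ and $b_f=f(e)+zf(y)$. Then $R(X)$ consists of the $\phi\in k[z]\ot H$ with
\[e\phi=\phi,\qquad (e\ot1)\Delta(\phi)=\Delta(\phi)(\xi\ot1).\]
Applying the counit to the second factor gives $\phi=e\phi\xi$. Now $eH$ is spanned by $e$ and $ey$, and $ey\xi=0$. So $\phi=q\,e\xi$ for some $q\in k[z]$, and the second equation becomes
\[q\bigl((e\ot1)\Delta(e\xi)-\Delta(e)(\xi\ot\xi)\bigr)=0.\]
The coefficient of $z^2$ in the bracket is $-\Delta(e)(y\ot y)\neq0$. Hence $q=0$ and $\HH X=0$.

The same argument with $z=0$ gives $R(T)\subseteq ke$. Since $T$ embeds in $R(T)$, we get $\HH T\cong T$. Also $X\ot_AT\cong T$. Therefore $\HH X\ot_A\HH T=0$, whereas $\HH(X\ot_A\HH T)\cong T$.

(iii) For a partial comodule $(M,\rho)$, let $M_{(n)}$ consist of the $m\in M_{E_n}$ with $\rho(m)\in M\ot E_n$. For such $m$, Lemma~\ref{le:local}(i) shows that $[g]m\in M_{E_n}$, and that $(f,h)\mapsto a_f[h]m$ is given by a tensor in $M\ot E_n\ot E_n$. By \eqref{eq:1}, so is $(f,g)\mapsto[f][g]m$. Thus $M_{(n)}$ is a subcomodule belonging to $\mathcal F$, and $M=\bigcup_nM_{(n)}$.

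Suppose that a structure as in the statement exists, with unit $I$. Its product and $\ot_A$ both preserve directed colimits. Hence $I\ot_AN\cong N$ for all $N\in\mathcal F$. Choose $x\in I$ such that $x\ot1$ spans $I\ot_AT$, and choose $i\geq2$ with $b(x)\in I\ot E_{i-1}$.

The space $Q=I\ot_AT_i$ is a $k[z]/(z^2)$-module with $Q/zQ=I\ot_AT$. So it is spanned by $x\ot1$ and $x\ot z$. Take $f\in E_{i-1}^\perp$ with $f(y_i)=1$. In $Q$ we have
\[x\ot z=x\ot a_f1=b_fx\ot1=0.\]
Thus $\dim Q\leq1$, which contradicts $Q\cong T_i$.
\end{proof}

\section*{Conclusions and future directions}

For every Hopf algebra with bijective antipode, both structures sought in \cite{BHV} exist. Partial comodules are the discrete coalgebras of a Hopf comonad, and they form a biclosed monoidal category. The unit for the Hopf comonad is a topological coalgebra, and it can be replaced by an ordinary one exactly when $H$ is regular.

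The two results use different tensor products. Under the condition of Corollary~\ref{co:closedbase} the cotensor product serves both purposes. By Proposition~\ref{pr:nogo}, neither $\cten$ nor $\ot_A$ does so in general. We have not excluded unrelated monoidal structures on $\B$. We also do not know whether Theorem~\ref{th:closed} has an analogue for non-bijective antipodes, where only Proposition~\ref{pr:L} applies.

\end{document}
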